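\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\ip}{\mathcal P}
\newcommand{\iq}{\mathcal Q}
\newcommand{\aug}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\up}[1]{{}^{#1}\Upsilon}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Truncation and growth of symmetric operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define truncation ideals for symmetric operads without a unit. With their help we
prove, over any field, that no finitely generated operad has Gelfand-Kirillov dimension
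strictly between $2$ and $3$. The set of possible values is therefore
$\{0,1,2\}\cup[3,\infty]$. We also extend the rationality theorem of Bao, Ye and Zhang
from 2-unitary operads to a larger class, and show that this class is optimal up to
nilpotent extensions.
\end{abstract}

\subjclass[2020]{18M60, 16P90, 16R10, 17A30}
\keywords{operad, truncation, Gelfand-Kirillov dimension, gap theorem, generating series}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Operads were introduced in homotopy theory by Boardman-Vogt \cite{BV} and May \cite{Ma}.
They also encode varieties of algebras, and the dimensions of their components are the
codimensions studied in PI theory. This paper is about the growth of these dimensions.

Let $\kk$ be a field of any characteristic. By an operad we mean a $\kk$-linear symmetric
operad $\ip$ with $\dim\ip(n)<\infty$ for all $n$. Put
\[
G_\ip(t)=\sum_{n\ge0}\dim\ip(n)\,t^n,\qquad
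\gamma_\ip(N)=\sum_{n\le N}\dim\ip(n),\qquad
\gkdim\ip=\limsup_{N\to\infty}\log_N\gamma_\ip(N).
\]
We say that $\ip$ has \emph{polynomial growth} if $\gkdim\ip<\infty$. It is
\emph{2-unitary} if $\ip(0)=\kk\one_0$ and some $\one_2\in\ip(2)$ has $\one_0$ as a
two-sided unit.

Bao, Ye and Zhang \cite[Theorem 0.1]{BYZ} proved that a 2-unitary operad has polynomial
growth if and only if one of its truncation ideals vanishes. In that case $G_\ip(t)$ is
rational and $\gkdim\ip$ is an integer. Our aim is to find out how much of this theorem
is true without the unit.

\subsection{Truncations without a unit}
The truncation ideals of \cite{BYZ} are defined by inserting $\one_0$. We use the
symmetric groups instead. For a module $M$ over a symmetric group, let
\[
\Delta^kM=\sum(1-\sigma_1)\cdots(1-\sigma_k)M,
\]
where the sum is over all $k$-tuples of pairwise disjoint $3$-cycles. The
\emph{$k$-th truncation} $\up k$ of an operad $\ip$ is the ideal generated by all the
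spaces $\Delta^k\ip(n)$. For 2-unitary operads this is the ideal considered in \cite{BYZ}
[Proposition \ref{pro:unitary}].

\subsection{The Gelfand-Kirillov dimension of a finitely generated operad}
Qi, Xu, Zhang and Zhao realized every element of $\{0,1,2\}\cup[3,\infty]$ as the
GKdimension of a finitely generated operad \cite[Theorem 0.7(2)]{QXZZ}. They asked whether
values in $(1,2)$ or $(2,3)$ occur \cite[Question 0.8]{QXZZ}. The interval $(1,2)$ was
recently excluded by Li, Qi, Xu, Zhang, Zhang and Zhao \cite[Theorem 0.1]{LQX}. Our main
result excludes the remaining interval.

\begin{theorem}\label{thm:gap}
Let $\ip$ be a finitely generated operad. Exactly one of the following holds, where $c$
denotes a positive constant.
\begin{enumerate}
\item[(0)] $\ip$ is finite dimensional.
\item[(1)] The sequence $\dim\ip(n)$ is eventually periodic and not eventually zero.
\item[(2)] $\dim\ip(n)=O(n)$, and $\gamma_\ip(N)\ge cN^2$ for all $N\gg0$.
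\item[(3)] $\gamma_\ip(N)\ge cN^3$ for all $N\gg0$.
\end{enumerate}
In cases {\rm(0)} and {\rm(1)}, $G_\ip(t)$ is rational and $\ip$ is right noetherian.
\end{theorem}

\begin{corollary}\label{cor:range}
The set of GKdimensions of finitely generated operads over $\kk$ is
$\{0,1,2\}\cup[3,\infty]$.
\end{corollary}

So the integrality assertion of \cite[Theorem 0.1]{BYZ} needs no unit when
$\gkdim\ip\le3$, and the rationality assertion needs none when $\gkdim\ip<2$. Both ranges
are optimal by \cite[Theorem 0.7(2,3)]{QXZZ}. The last sentence of Theorem \ref{thm:gap}
was proved in \cite[Theorem 0.5]{LQX} for $\operatorname{char}\kk\ne2$, and was expected
there to hold in characteristic $2$.

In the language of PI theory, Theorem \ref{thm:gap} shows that a variety of nonassociative
algebras with codimensions $o(n^2)$ has codimensions $O(n)$. Results of this kind were
obtained in characteristic zero by Mishchenko and Valenti, for commutative varieties
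\cite{MV1} and for varieties satisfying $x(yz)=0$ \cite{MV2}.

\subsection{Rationality in arbitrary dimension}
Consider operations with one distinguished input $z$. Call such an operation
\emph{reducible} if it is a linear combination of composites $\theta\circ_s\varphi$ in which
$\varphi$ has arity at least $2$ and $z$ is not an input of $\varphi$. We call $\ip$
\emph{branching} if every operation of sufficiently large arity with a distinguished input
is reducible.

For example, every quotient of the nonunital associative operad is branching, because a
word in $z$ and at least three other letters has two adjacent letters different from $z$.

\begin{theorem}\label{thm:rat}
For a branching operad $\ip$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\ip$ has polynomial growth.
\item[(b)] $\up k=0$ for some $k$.
\item[(c)] $G_\ip(t)$ is rational and its poles are roots of unity.
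\end{enumerate}
If they hold, then $\gkdim\ip$ is an integer and $\ip$ is right noetherian. Moreover, every
2-unitary operad satisfying {\rm(a)} or {\rm(b)} is branching.
\end{theorem}

This contains \cite[Theorem 0.1]{BYZ}, apart from the formula
$\gkdim\ip=\min\{k\mid\up k=0\}$. That formula does need the unit. Indeed, let $\ip(n)$ be
the degree $n-1$ part of $\kk[t_1,\dots,t_d]$, with trivial action and with multiplication
as composition. Then $\ip$ is branching, $\up1=0$ and $\gkdim\ip=d$.

The next theorem shows that the branching condition is the right hypothesis. The product
$IJ$ of two ideals is spanned by the composites $\theta\circ_s\varphi$ with $\theta\in I$
and $\varphi\in J$. A \emph{nilpotent extension} of $\ip$ is an operad $\iq$ with an ideal
$I$ such that $\iq/I\cong\ip$ and some power $I(I(\cdots I))$ is zero.

\begin{theorem}\label{thm:opt}
Let $\ip$ be a finitely generated operad of polynomial growth with $\ip(0)=0$ and
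$\ip(1)=\kk$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\ip$ is branching.
\item[(b)] Every finitely generated nilpotent extension of $\ip$ of polynomial growth has
rational generating series.
\item[(c)] Every such extension has integer GKdimension.
\end{enumerate}
\end{theorem}

\subsection{Semiprime operads}
An operad is \emph{semiprime} if $I^2\neq0$ for every nonzero ideal $I$. For these operads
rationality holds throughout the range of the gap theorem. In particular,
\cite[Question 0.8(2)]{LQX}, on prime operads of GKdimension $2$, has a positive answer.

\begin{theorem}\label{thm:semi}
Let $\ip$ be a finitely generated semiprime operad with $\ip(0)=0$. If $\gkdim\ip<3$, then
$G_\ip(t)$ is rational.
\end{theorem}

Section \ref{sec:pre} fixes notation, and Section \ref{sec:trunc} gives the basic properties
of the truncations. Theorem \ref{thm:rat} is proved in Section \ref{sec:rat}. Theorem
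\ref{thm:gap} and Corollary \ref{cor:range} are proved in Section \ref{sec:gap}. Theorems
\ref{thm:semi} and \ref{thm:opt} are proved in Sections \ref{sec:semi} and \ref{sec:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{Tree monomials}
We refer to \cite[Chapter 5]{LV} for operads. We label inputs by finite sets. Thus $\ip[S]$
is the space of operations with set of inputs $S$, the group $\Sym(S)$ acts on the left by
relabelling, and $\theta\circ_s\varphi$ is the composition at the input $s$. Write
$[n]=\{1,\dots,n\}$, and let $|g|$ be the arity of $g$.

Suppose that $\ip$ is generated in arities $\le r$, where $r\ge2$. Fix a basis $X$ of
$\ip(2)\oplus\dots\oplus\ip(r)$. A \emph{tree monomial} on $S$ is the operation given by a
planar rooted tree with vertices labelled by $X$ and leaves labelled bijectively by $S$.

Tree monomials span $\ip[S]$ when $|S|\ge2$. To see this, note that in any composite of
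generators, a vertex of arity $0$ or $1$ can be merged with a neighbour without producing
arity greater than $r$. Hence the suboperad
\[
\ip^\flat=\kk\,\mathrm{id}\oplus\bigoplus_{n\ge2}\ip(n)
\]
is generated by $X$. It agrees with $\ip$ in arities $\ge2$.

A vertex \emph{carries} the leaves attached directly to it. A \emph{tip} is a vertex all of
whose inputs are leaves. An \emph{end} is a vertex adjacent to exactly one other vertex. A
tree with at least two vertices has at least two ends. An end is either a tip or the root,
and removing it writes the tree as $T'\circ_sg$ or $g\circ_iT'$ with $g\in X$. This lowers
the arity by at least $1$ and at most $r-1$.

\subsection{Alternating groups}
Let $\aug(A)$ be the augmentation ideal of $\kk\Alt(A)$. Recall that if $\sigma_1,\sigma_2,
\dots$ generate a group, then the elements $1-\sigma_i$ generate its augmentation ideal,
both as a left ideal and as a right ideal. It follows that $\Delta^1M=\aug(S)M$ for a
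$\Sym(S)$-module $M$, and that
\begin{equation}\label{E1}\tag{E1.0.1}
\Delta^kM=0\iff\aug(A_1)\cdots\aug(A_k)M=0\ \text{ for all disjoint }A_1,\dots,A_k\subseteq S.
\end{equation}
We often use the fact that $\Alt(A\sqcup\{f,f'\})$ is generated by the $3$-cycles
$(a\,f\,f')$ with $a\in A$.

Fix $\ell\in\{3,5\}$ different from $\operatorname{char}\kk$. If $|A|\ge\ell$, then $\Alt(A)$
is generated by $\ell$-cycles.

\begin{lemma}\label{lem:dim}
Let $M$ be a $\Sym(S)$-module with $|S|=n\ge5k$. If $\Delta^kM\ne0$, then
$\dim M\ge\binom{\lfloor n/5\rfloor}{k}$.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed. Enlarge the supports of the $3$-cycles to
disjoint $\ell$-element sets. This gives disjoint $\ell$-cycles $\tau_1,\dots,\tau_k$ with
$(1-\tau_1)\cdots(1-\tau_k)M\ne0$. Extend them to $m=\lfloor n/5\rfloor$ disjoint
$\ell$-cycles.

The group they generate acts diagonalizably on $M$. Some character occurring in $M$ is
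nontrivial on exactly $s\ge k$ of the $m$ cycles. Its orbit under the normalizer of this
group has
\[
\binom ms(\ell-1)^s\ge\binom ms\binom sk\ge\binom mk
\]
elements, and all of them occur in $M$.
\end{proof}

\subsection{Bergman's lemma}
We use the following result of Bergman \cite[Lemma 2.4]{KL}. Let $W$ be a set of words in a
finite alphabet that is closed under taking subwords. If $W$ has at most $d$ words of length
$d$ for some $d\ge1$, then it has at most $d^3$ words of each length $\ge d$.

\begin{lemma}\label{lem:berg}
Let $E$ be a graded algebra generated by finitely many homogeneous elements of degrees
between $1$ and $r$. Then either $\dim E_n$ is bounded, or
$\sum_{n=m}^{m+2r}\dim E_n>m/r$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Order the words in the generators by length and then lexicographically. Call a word normal
if it is not a combination of smaller words in $E$. The normal words form a homogeneous
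basis of $E$ and are closed under taking subwords.

Replace each letter $y$ of degree $d$ by a string $y_1\cdots y_d$ of new letters. Let $W$
be the set of all subwords of the expanded normal words, and let $p(m)$ be the number of
those of length $m$. A word in $W$ is determined by the shortest normal word covering it
together with its starting position in the first letter. Therefore
\[
\dim E_m\le p(m)\le r\sum_{n=m}^{m+2r}\dim E_n .
\]
Now apply Bergman's lemma to $W$.
\end{proof}

\section{Truncation ideals}\label{sec:trunc}

\begin{proposition}\label{pro:poly}
If an operad $\ip$ has polynomial growth, then $\up k=0$ for some $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dim} there is $k_0$ with $\Delta^{k_0}\ip(n)=0$ for $n\gg0$. For
$k\ge k_0$ we have $\Delta^k\ip(n)\subseteq\Delta^{k_0}\ip(n)$, and $\Delta^k\ip(n)=0$ when
$n<3k$. So any sufficiently large $k$ works.
\end{proof}

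Let $\ip$ be 2-unitary and $k\ge1$. Let $\up k_u$ consist of the operations that vanish
whenever $\one_0$ is inserted in all but at most $k-1$ of their inputs. This is the $k$-th
truncation of \cite{BYZ}, and it is an ideal by \cite[Proposition 3.1(1)]{BYZ}.

\begin{proposition}\label{pro:unitary}
Let $\ip$ be 2-unitary and $k\ge1$.
\begin{enumerate}
\item[(1)] $\up k=\up k_u$.
\item[(2)] If $\up k=0$, then $\ip$ is branching.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Insert $\one_0$ in all but at most $k-1$ inputs of
$(1-\sigma_1)\cdots(1-\sigma_k)\theta$. For some $i$, all three inputs moved by $\sigma_i$
receive $\one_0$, so the result is zero. Hence $\up k\subseteq\up k_u$.

For the converse we pass to $\ip/\up k$, and so assume that $\Delta^k\ip=0$. Suppose that
$\up k_u\ne0$. Let $\theta$ be a nonzero element of $\up k_u$ of least arity $j$. Then
$j\ge k$, and inserting $\one_0$ in any input of $\theta$ gives zero. Put
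\[
\Theta=\one_2(\cdots\one_2(\one_2(\theta,x_1),x_2)\cdots,x_{2j}).
\]
Let $\sigma_i$ be a $3$-cycle on the $i$-th input of $\theta$ and the inputs
$x_{2i-1},x_{2i}$. Inserting $\one_0$ in all the $x$'s of
$(1-\sigma_1)\cdots(1-\sigma_j)\Theta$ gives $\theta$. This contradicts $\Delta^j\ip=0$.

(2) Let $\theta$ have a distinguished input and at least $2k$ others. Among the latter,
choose $k$ disjoint pairs $(a_i,b_i)$. Let $\rho_i$ be the operator that inserts
$\one_2(a_i,b_i)$ at the input $a_i$ and $\one_0$ at the input $b_i$. The $\rho_i$ commute,
and their images consist of reducible operations. The image of $1-\rho_i$ is killed by
inserting $\one_0$ at $b_i$. Hence $(1-\rho_1)\cdots(1-\rho_k)\theta\in\up k_u=0$.
Expanding the product shows that $\theta$ is reducible.
\end{proof}

The next lemma says that the first truncation is not much larger than the space that
generates it.

\begin{lemma}\label{lem:first}
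Let $\ip=\ip^\flat$ be generated by $X$, and let $n_0\ge5$. Put
$L=\bigoplus_{n\ge n_0}\Delta^1\ip(n)$. Let $L'$ be the span of all relabellings of the
elements $\theta\circ_sg$ with $\theta\in L$ and $g\in X$. Then the ideal generated by $L$ is
$J=L+L'$, and
\[
\dim J(n)\le\dim L(n)+\sum_{g\in X}\dim L(n-|g|+1).
\]
\end{lemma}

\begin{proof}
Both $L$ and $L'$ are stable under $h\circ_i-$ for $h\in X$, and $L\circ_th\subseteq L'$. It
remains to treat $\omega\circ_th$, where $\omega=\theta\circ_sg$ and
$\theta=(1-\sigma)\theta'$ for a $3$-cycle $\sigma$.

Choose an input $t'\ne s$ of $\theta$ that is fixed by $\sigma$. Choose an even permutation
$\pi$ of the inputs of $\omega$ with $\pi(t')=t$. Since $\omega-\pi\omega\in L$, we have
$\omega\circ_th\equiv(\pi\omega)\circ_th$ modulo $L'$. The last element is a relabelling of
$(\theta\circ_{t'}h)\circ_sg$. This lies in $L'$, because
$\theta\circ_{t'}h=(1-\sigma)(\theta'\circ_{t'}h)\in L$. So $L+L'$ is an ideal.

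Even permutations act trivially modulo $L$. Thus in an element $\theta\circ_sg$ of arity $n$
we may assume that the inputs of $g$ are the last $|g|$ elements of $[n]$, in order. This
gives the inequality.
\end{proof}

\section{Generating series of branching operads}\label{sec:rat}

A branching operad is finitely generated, since every operation of large arity is a
combination of composites of operations of smaller arity. In this section $\ip$ is finitely
generated and $X$ is as in Section \ref{sec:pre}.

\subsection{Branching modules}
A \emph{module} will mean a right $\ip^\flat$-module $M$ with finite dimensional components
$M[S]$. For a finite set $Z$, let $\partial^ZM$ be the module $S\mapsto M[Z\sqcup S]$, with
compositions at the inputs in $S$ only.

Call a module $M$ \emph{branching} if the following holds for every finite set $Z$. For all
sufficiently large $S$, the space $M[Z\sqcup S]$ is spanned by elements $\theta\circ_sg$ in
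which $g\in X$ has all its inputs in $S$. This property passes to $\partial^ZM$ and to
homomorphic images of $M$.

\begin{lemma}\label{lem:manypoints}
A branching operad is a branching module.
\end{lemma}

\begin{proof}
It suffices to consider a tree monomial on $Z\sqcup S$ in which every tip carries an element
of $Z$. Call a vertex special if it carries an element of $Z$ or has at least two inputs that
are not leaves. There are at most $|Z|$ tips, so there are at most $2|Z|$ special vertices.
The other vertices form at most $2|Z|$ chains, and they carry only elements of $S$.

If $S$ is large, one of these chains is long. View it as an operation whose distinguished
input is the one that is not a leaf. It is then reducible. Write it as a combination of
composites $\theta\circ_s\varphi$, and expand each $\varphi$ in tree monomials. Every
resulting term has a tip carrying only elements of $S$.
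\end{proof}

\subsection{An action of a polynomial ring}
Fix $j\ge0$. For $a=(a_0,\dots,a_j)\in\mathbb N^{j+1}$, let
$Q(a)=Q_0\sqcup\dots\sqcup Q_j$, where $Q_t$ is a linearly ordered set of size $a_t$. We call
the sets $Q_t$ \emph{pools}, and the elements of $\prod_t\Sym(Q_t)$ \emph{pool permutations}.

A \emph{type} is a pair $(g,f)$ with $g\in X$ and $f\colon\{2,\dots,|g|\}\to\{0,\dots,j\}$.
Let $Y$ be a finite set of \emph{markers}, each of which has a type. For a module $N$, put
\[
U(N,Y)=\bigoplus_aN[Y\sqcup Q(a)]\Big/\sum_t\aug(Q_t)\,N[Y\sqcup Q(a)],
\]
graded by $a_0+\dots+a_j$.

A marker $y$ of type $(g,f)$ defines an operator $x_y$ of degree $|g|-1$ on $U(N,Y)$. It
composes with $g$ at the input $y$ and gives the name $y$ to the first input of $g$. For
$i=2,\dots,|g|$ in turn, it places the $i$-th input of $g$ at the beginning of the pool
$Q_{f(i)}$.

The products $x_yx_{y'}$ and $x_{y'}x_y$ differ by exchanging two adjacent runs of new inputs
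in each pool. For $x_y^2$ and $x_{y'}^2$ these runs have even length, so the exchanges are
even permutations. Thus $U(N,Y)$ is a graded module over the polynomial ring
$R_Y=\kk[x_y^2\mid y\in Y]$.

\begin{lemma}\label{lem:fg}
Let $N$ be a branching module with $\Delta^kN=0$. Suppose that $Y$ has $k$ markers of each
type. Then $U=U(N,Y)$ is a finitely generated $R_Y$-module.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We claim that $U$ is spanned by elements
\begin{equation}\label{E2}\tag{E3.2.1}
\pi\,x_{y_1}\cdots x_{y_m}v,
\end{equation}
where $m\ge0$, $\pi$ is a pool permutation, and $v$ has bounded degree. Note that, for any
given bound, the span of these elements is stable under the $x_y$ and under pool
permutations.

We use induction on $k$. If $k=0$, then $N=0$. Let $k\ge1$, and write $Y=Y'\sqcup Y''$, where
$Y''$ has one marker of each type.

In large degree, $U$ is spanned by elements $\omega=\theta\circ_sg$ in which the inputs
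$t_1,\dots,t_p$ of $g$ lie in the pools. Let $y\in Y''$ be the marker whose type records $g$
and the pools of $t_2,\dots,t_p$. Let $u$ be a further element of a pool, and put
$\tau=(t_1\,y\,u)$. We have
\[
\omega=\tau\omega+(1-\tau)\omega .
\]
In $\tau\omega$ the inputs of $g$ are $y,t_2,\dots,t_p$. So, up to a pool permutation,
$\tau\omega$ lies in the image of $x_y$.

The term $(1-\tau)\omega$ belongs to the module
\[
N'=(1-\tau)\,\partial^{Y''\sqcup\{t_1,u\}}N .
\]
This module is branching, and $\Delta^{k-1}N'=0$. Placing $t_1$ and $u$ at the ends of their
pools gives a map $U(N',Y')\to U$ of degree $2$. It commutes with $x_{y'}$ for $y'\in Y'$ and
is compatible with pool permutations. By the induction hypothesis, its image is spanned by
elements of the form \eqref{E2}. Up to a pool permutation, $(1-\tau)\omega$ lies in this
image. Only finitely many such maps occur, one for each choice of $y$ and of the pools of $t_1$
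and $u$. The claim now follows by induction on the degree.

\textbf{Step 2.} In an element \eqref{E2} of large degree, some marker $y$ occurs at least
four times. So the element can be written as $\pi'x_y^2w'$ with $w'=x_y^2w$ and $\pi'$ a pool
permutation. Every pool that $x_y$ enlarges already has at least two elements in $w'$. Hence,
after changing $\pi'$ by even permutations of the pools, we may assume that it moves only
inputs of $w'$. The element then lies in $x_y^2U$.

Thus $U/\sum_yx_y^2U$ is finite dimensional, and the graded Nakayama lemma finishes the proof.
\end{proof}

\subsection{Rationality}
The next proof breaks the symmetry by ordering the inputs, in the spirit of the Gr\"obner
methods of \cite{KP,SS}.

\begin{theorem}\label{thm:module}
Let $M$ be a branching module with $\Delta^kM=0$ for some $k\ge1$. Then
$\sum_n\dim M(n)t^n$ is rational and its poles are roots of unity. Moreover, $M$ satisfies the
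ascending chain condition on submodules.
\end{theorem}

\begin{proof}
For $0\le j<k$, let $Y_j$ be a set with $k$ markers of each type for $j+1$ pools. Put
$Y=Y_0\sqcup\dots\sqcup Y_{k-1}$, and let $F=\{f_1,f_1',\dots,f_k,f_k'\}$ be a set of $2k$
further inputs. For $I=\{i_1<\dots<i_j\}\subseteq[n]$ with $j\le k$, define
\[
M_I=\prod_{t=1}^j\bigl(1-(i_t\,f_t\,f_t')\bigr)\,M[Y\sqcup F\sqcup[n]].
\]
Then $M_\emptyset$ is the whole space, and $M_I=0$ when $|I|=k$.

Order the subsets $I$ lexicographically by the sequences $(i_1,\dots,i_j,\infty,\dots,\infty)$
of length $k$. Put
\[
M_{<I}=\sum_{I'<I}M_{I'},\qquad\gr_I=(M_I+M_{<I})/M_{<I}.
\]
Then
\begin{equation}\label{E3}\tag{E3.3.1}
\dim M(n+|Y|+2k)=\sum_{I\subseteq[n],\ |I|<k}\dim\gr_I .
\end{equation}

Let $|I|=j<k$. The complement of $I$ in $[n]$ consists of $j+1$ possibly empty intervals
$Q_0,\dots,Q_j$, which we regard as pools. Fix $t$, and let $I_t=\{i_1,\dots,i_t\}$. The space
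$M_{I_t}$ contains $M_I$ and is stable under $\Alt(Q_t\sqcup\{f_{t+1},f'_{t+1}\})$. This group
is generated by the cycles $(i\,f_{t+1}\,f_{t+1}')$ with $i\in Q_t$. Therefore
\begin{equation}\label{E4}\tag{E3.3.2}
\aug(Q_t)M_I\subseteq\sum_{i\in Q_t}M_{I_t\cup\{i\}}\subseteq M_{<I}.
\end{equation}

Let $\gr^j$ be the direct sum of the spaces $\gr_I$ over all $n$ and all $I$ with $|I|=j$.
Consider the module
\[
N_j=\prod_{t=1}^j\bigl(1-(z_t\,f_t\,f_t')\bigr)\,\partial^{Z_j}M,\qquad
Z_j=F\sqcup(Y\setminus Y_j)\sqcup\{z_1,\dots,z_j\}.
\]
It is branching and $\Delta^kN_j=0$. Identify $z_t$ with $i_t$. By \eqref{E4}, this gives a
surjection $U(N_j,Y_j)\to\gr^j$.

We check that its kernel is an $R_{Y_j}$-submodule. On the summand indexed by $I$, the operator
$x_y$ composes at $y$ and renames the old inputs by an order preserving injection
$\iota\colon[n]\to[n']$. The same operation sends $M_{I'}$ into $M_{\iota(I')}$ for every $I'$.
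Since $I'<I$ implies $\iota(I')<\iota(I)$, it sends $M_{<I}$ into $M_{<\iota(I)}$, as required.

By Lemma \ref{lem:fg}, each $\gr^j$ is a finitely generated graded $R_{Y_j}$-module. The first
assertion now follows from \eqref{E3} and the Hilbert--Serre theorem.

If $M'$ is a submodule of $M$, the images of $M'\cap(M_I+M_{<I})$ in $\gr_I$ form an
$R_{Y_j}$-submodule of $\gr^j$. The dimensions of these images add up to
$\dim M'(n+|Y|+2k)$. Since each $\gr^j$ is noetherian, every ascending chain of submodules of
$M$ stabilizes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
Proposition \ref{pro:poly} gives (a)$\Rightarrow$(b). Lemma \ref{lem:manypoints} and Theorem
\ref{thm:module} show that (b) implies both (c) and the right noetherian property. If (c) holds,
then $\dim\ip(n)$ is eventually a quasi-polynomial with nonnegative values. So $\gamma_\ip(N)$
lies between two positive multiples of $N^d$ for some integer $d$. This gives (a) and the
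integrality of $\gkdim\ip$. The last assertion follows from Propositions \ref{pro:poly} and
\ref{pro:unitary}.
\end{proof}

\begin{corollary}\label{cor:zero}
Let $\ip$ be finitely generated, with $\Delta^1\ip(n)=0$ for $n\gg0$. Then $\dim\ip(n)$ is
eventually a quasi-polynomial, and $\ip$ is right noetherian.
\end{corollary}

\begin{proof}
In a tree monomial of large arity, a $3$-cycle moves the distinguished input off a given tip
without changing the operation. So $\ip$ is branching. Also $\up k=0$ for large $k$, and
Theorem \ref{thm:rat} applies.
\end{proof}

\section{The gap theorem}\label{sec:gap}

Until the proof of Theorem \ref{thm:gap}, we assume that $\ip=\ip^\flat$ is generated by $X$ and
that
\begin{equation}\label{E5}\tag{E4.0.1}
\liminf_{N\to\infty}\gamma_\ip(N)/N^3=0 .
\end{equation}

\subsection{Vanishing of $\Delta^2$}
In \cite[Section 2]{LQX}, triviality of the alternating action is propagated from a window of
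arities to all large arities by moving subtrees. The following lemma is an analogue for
$\Delta^2$.

\begin{lemma}\label{lem:prop}
Let $n\ge10r$. If $\Delta^2\ip(m)=0$ for $n-r<m<n$, then $\Delta^2\ip(n)=0$. Consequently
$\Delta^2\ip(n)=0$ for all $n\gg0$.
\end{lemma}

\begin{proof}
Removing an end and using the hypothesis gives the following fact.
\begin{enumerate}
\item[$(*)$] Let $T$ be a tree monomial of arity $n$. If two disjoint $3$-cycles $\sigma,\tau$
fix all the leaves carried by some end of $T$, then $(1-\sigma)(1-\tau)T=0$.
\end{enumerate}

Let $T$ be a tree monomial of arity $n$, and let $A_1,A_2$ be disjoint three-element sets of
leaves. We must show that $\aug(A_1)\aug(A_2)T=0$.

Choose a tip $v$ of $T$, and remove it to write $T=T'\circ_zg$. Choose two ends $w_1,w_2$ of $T'$.
Choose four leaves $f_1,\dots,f_4$ outside $A_1\cup A_2$ that are not carried by $v$, $w_1$ or
$w_2$. By the description of generators in Section \ref{sec:pre}, it is enough to show that
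\[
(1-\sigma)(1-\tau)T=0\quad\text{for }\sigma=(a\,f_1\,f_2),\ \tau=(b\,f_3\,f_4),\ a\in A_1,\ b\in A_2 .
\]

If $v$ carries neither $a$ nor $b$, apply $(*)$ to $v$. If $v$ carries both, note that one of
$w_1,w_2$ does not carry $z$. That vertex is an end of $T$, and $(*)$ applies to it.

By symmetry, the remaining case is that $v$ carries $b$ but not $a$. Choose $w\in\{w_1,w_2\}$
that does not carry $a$. If $w$ does not carry $z$, apply $(*)$ to $w$. Otherwise choose two
leaves $p,q$ of $T'$ that are not carried by $w$ and are fixed by $\sigma$ and $\tau$. Put
$\rho=(z\,p\,q)$. Since $\Delta^2$ vanishes in the arity of $T'$, we have
$(1-\sigma)T'=(1-\sigma)\rho T'$. Hence
\[
(1-\sigma)T=(1-\sigma)T'',\qquad\text{where }T''=(\rho T')\circ_zg .
\]
In $T''$ the vertex $w$ carries $p$ in place of $z$. So $w$ is an end of $T''$ whose leaves are
fixed by $\sigma$ and $\tau$, and $(*)$ applies to $T''$. This proves the first assertion.

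Suppose that $\Delta^2\ip(n)\ne0$ for infinitely many $n$. By the first assertion, every
interval of $r-1$ consecutive large integers contains such an $n$. Lemma \ref{lem:dim} then
contradicts \eqref{E5}.
\end{proof}

\subsection{The first layer and its algebra of operators}
Fix $n_0\ge|X|+10$ such that $\Delta^2\ip(n)=0$ for all $n\ge n_0$. Let $A$ be a set of $\ell$
inputs, and let $e$ be the averaging idempotent of an $\ell$-cycle on $A$. Let
$Y=\{y_g\mid g\in X\}$ be a set of markers. For $n\ge n_0$, put
\[
B(n)=(1-e)\,\ip[A\sqcup Y\sqcup Q],\qquad b_n=\dim B(n),\qquad B=\bigoplus_{n\ge n_0}B(n),
\]
where $Q$ is an ordered pool of size $n-\ell-|Y|$. Set $b_n=0$ for $n<n_0$.

For $n\ge n_0$ and any $\ell$-cycle $\tau$ we have $b_n=\dim(1-\tau)\ip(n)$. By \eqref{E1}, the
idempotents $1-e$ belonging to disjoint $\ell$-cycles act orthogonally on $\ip(n)$. Also, the
group $\Alt([n])$ is generated by at most $n$ cycles of length $\ell$. Therefore
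\begin{equation}\label{E6}\tag{E4.1.1}
\lfloor n/\ell\rfloor\,b_n\le\dim\ip(n),\qquad\dim\Delta^1\ip(n)\le n\,b_n\qquad(n\ge n_0).
\end{equation}

Call the inputs in $Y\sqcup Q$ \emph{free}. By \eqref{E1}, even permutations of the free inputs
act trivially on $B$. So all odd permutations of them act by one operator $\eps$, with $\eps^2=1$.
We use two further kinds of operators on $B$.
\begin{itemize}
\item For $g\in X$, the operator $x_g$ composes with $g$ at $y_g$. The first input of $g$ is named
$y_g$, and the others are placed at the beginning of the pool.
\item For $\theta\in\ip[S]$ and $s\in S$, the operator $\lambda(\theta,s)$ sends $b$ to
$\theta\circ_sb$. The inputs in $S\setminus\{s\}$ are placed at the beginning of the pool, in a
given order. Changing this order multiplies the operator by $1$ or $\eps$.
\end{itemize}
All of these commute with $\eps$. For two operators, write $\alpha\doteq\beta$ if $\alpha=\beta$ or
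$\alpha=\eps\beta$. For $g,h\in X$ we have
\begin{align}
x_gx_h&\doteq x_hx_g,\qquad x_g\lambda(\theta,s)\doteq\lambda(\theta,s)x_g,\label{E7}\tag{E4.1.2}\\
\lambda(\theta\circ_s\varphi,t)&\doteq\lambda(\theta,s)\lambda(\varphi,t)
\quad\text{if $t$ is an input of $\varphi$},\label{E8}\tag{E4.1.3}\\
\lambda(\theta\circ_sg,t)&\doteq x_g\lambda(\theta,t)
\quad\text{if $t\neq s$ is an input of $\theta$}.\label{E9}\tag{E4.1.4}
\end{align}
In \eqref{E7} and \eqref{E8}, the two sides applied to $b$ differ by a permutation of the new
inputs that does not depend on $b$. For \eqref{E9}, put $b'=\lambda(\theta,t)b$. Both $s$ and $y_g$
are free inputs of $b'$, so $b'=(s\ y_g)\,\eps b'$. Hence $b'\circ_sg$ is obtained from $x_g\eps b'$
by a permutation of $y_g$ and the new inputs, and again this permutation does not depend on $b$.

Let $E$ be the graded algebra of operators on $B$ generated by $\eps$, the $x_g$, and the
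\emph{letters} $\lambda(g,i)$ for $g\in X$ and $1\le i\le|g|$. Let $C$ be the subalgebra generated
by $\eps$ and the $x_g$. By \eqref{E8} and \eqref{E9}, $E$ contains every $\lambda(\theta,s)$.

\begin{lemma}\label{lem:Bfg}
The $E$-module $B$ is finitely generated. More precisely, for $n\gg0$ the space $B(n)$ is spanned
by elements $\alpha b$ with $b\in B$, where $\alpha$ is a letter or one of the $x_g$.
\end{lemma}

\begin{proof}
Let $T$ be a tree monomial of large arity $n$. Suppose first that some end of $T$ carries no element
of $A$. Remove this end. After a permutation of the free inputs, $(1-e)T$ has the form $x_gb$ if the
end is a tip, and the form $\lambda(g,i)b$ if it is the root. The permutation acts as $1$ or $\eps$,
and $\eps$ can be absorbed into $b$.

In general, choose two ends of $T$ and two free inputs $f,f'$ carried by neither of them. Write
\[
1-e=\sum_{a\in A}\xi_a(1-\sigma_a),\qquad\sigma_a=(a\,f\,f'),\quad\xi_a\in\kk\Alt(A\sqcup\{f,f'\}).
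\]
Given $a$, one of the two ends carries none of $a,f,f'$. Choose an even permutation $\rho_a$ fixing
$a,f,f'$ such that in $\rho_aT$ this end carries no element of $A\sqcup\{f,f'\}$. By \eqref{E1} we
have $(1-\sigma_a)T=(1-\sigma_a)\rho_aT$. Since $1-e$ is idempotent,
\[
(1-e)T=(1-e)\sum_{a\in A}\xi_a(1-\sigma_a)\rho_aT .
\]
Every tree monomial in this sum has an end that carries no element of $A$. So the first case applies.
\end{proof}

Bergman's lemma concerns algebras and not their modules. The next estimate allows us to apply it.

\begin{lemma}\label{lem:E}
There is a constant $K$ such that $\dim E_n\le K\sum_{|i|\le K}b_{n+i}$ for all $n\gg0$.
\end{lemma}

\begin{proof}
By \eqref{E7}, the subalgebra $C_0$ generated by the $x_g^2$ is central in $E$, and $C$ is a finitely
generated $C_0$-module. A central element is determined by its values on a finite set of homogeneous
generators of $B$. So a bound of the required form holds for $C_0$, hence for $C$, and hence for
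\[
E^{(1)}=C+\sum_{g,i}C\lambda(g,i).
\]

By \eqref{E7}, $E_n$ is spanned by $E^{(1)}_n$ and products $cw$, where $c$ is a monomial in $C$ and
$w$ is a word of at least two letters. By \eqref{E8}, $w$ is given by a chain of vertices. By
\eqref{E9}, multiplication by $c$ can be realized by grafting generators onto leaves other than the
distinguished one, and we can do this without using the leaves carried by the root. Thus
$cw=\lambda(T,z)$ for a tree monomial $T$ on $\{z\}\sqcup[n]$ whose root carries a leaf. Here a factor
$\eps$ has been absorbed by relabelling.

Put $M=\ip[\{z\}\sqcup[n]]$. Choose an even permutation $\rho$ such that the root of $\rho T$ carries
$z$. Repeated use of \eqref{E9} gives $\lambda(\rho T,z)\in E^{(1)}$. Since $T-\rho T\in\Delta^1M$, we
obtain
\[
E_n\subseteq E_n^{(1)}+\lambda(\Delta^1M,z).
\]
Let $\tau$ be an $\ell$-cycle that moves $z$. Then $\tau$ and $\Alt([n])$ generate
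$\Alt(\{z\}\sqcup[n])$, so
\[
\Delta^1M=\aug([n])M+(1-\tau)M .
\]
The linear map $\lambda(-,z)$ kills $\aug([n])M$, because even permutations of free inputs act trivially
on $B$. Therefore $\dim\lambda(\Delta^1M,z)\le\dim(1-\tau)M=b_{n+1}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{pro:bounded}
The sequences $\dim E_n$ and $b_n$ are bounded.
\end{proposition}

\begin{proof}
Let $E'$ be the subalgebra generated by the letters and the $x_g$, so that $E=E'+\eps E'$. Suppose that
$\dim E'_n$ is unbounded. By Lemmas \ref{lem:berg} and \ref{lem:E}, there are $K',c>0$ such that
$\sum_{|i|\le K'}b_{m+i}\ge cm$ for all $m\gg0$. By \eqref{E6}, there is then $c'>0$ such that
\[
\sum_{|i|\le K'}\dim\ip(m+i)\ge c'm^2\qquad(m\gg0).
\]
Summing over $m$ contradicts \eqref{E5}. So $\dim E_n$ is bounded. By Lemma \ref{lem:Bfg}, so is $b_n$.
\end{proof}

\subsection{Proofs of the main results}

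\begin{proof}[Proof of Theorem \ref{thm:gap}]
The four cases are clearly mutually exclusive. Suppose that (3) fails. Then $\ip^\flat$ satisfies
\eqref{E5}. Let $J$ be the ideal of $\ip^\flat$ generated by the spaces $\Delta^1\ip(n)$ with $n\ge n_0$.
By Proposition \ref{pro:bounded}, \eqref{E6} and Lemma \ref{lem:first}, we have $\dim J(n)=O(n)$.

By Corollary \ref{cor:zero}, $\dim(\ip^\flat/J)(n)$ is eventually a quasi-polynomial. Its degree is at
most $1$ by \eqref{E5}. Hence $\dim\ip(n)=O(n)$.

Suppose that $B$ is infinite dimensional. By Lemma \ref{lem:Bfg}, every interval of $r$ consecutive large
integers contains an $n$ with $b_n\ne0$. Then \eqref{E6} gives $\gamma_\ip(N)\ge cN^2$ for $N\gg0$, and we
are in case (2).

Suppose that $B$ is finite dimensional. Then $\Delta^1\ip(n)=0$ for $n\gg0$ by \eqref{E6}. By Corollary
\ref{cor:zero}, $\ip$ is right noetherian and $\dim\ip(n)$ is eventually a quasi-polynomial. We are in case
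(0), (1) or (2) according as this quasi-polynomial is zero, has degree $0$, or has degree $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
In the four cases of Theorem \ref{thm:gap}, $\gkdim\ip$ is respectively $0$, $1$, $2$ and at least $3$.
Every value in $\{0,1,2\}\cup[3,\infty]$ is attained by \cite[Theorem 0.7(2)]{QXZZ}.
\end{proof}

\section{Semiprime operads}\label{sec:semi}

We use two theorems from ring theory. The first is due to Small, Stafford and Warfield \cite{SSW}. If $E$
is a finitely generated algebra of GKdimension one, then its prime radical $\mathfrak n$ is nilpotent, and
$E/\mathfrak n$ is a finite module over its centre, which is noetherian. The second is Rowen's theorem that
every nonzero ideal of a semiprime PI ring contains a nonzero central element
\cite[Section 13.6]{McR}.

\begin{proof}[Proof of Theorem \ref{thm:semi}]
\textbf{Step 1.} We reduce to the case $\ip=\ip^\flat$. Let $I$ be an ideal of $\ip^\flat$ with $I^2=0$.
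The ideal $\tilde I$ of $\ip$ generated by $I$ is spanned by elements of $I$ composed with unary operations.
An element of $\tilde I(\tilde I\tilde I)$ is therefore a sum of terms obtained by unary compositions from
elements $\theta\circ_s(\varphi\circ_t\theta')$, where $\theta,\theta'\in I$ and $|\varphi|\ge2$. These
elements lie in $I^2=0$. Hence $(\tilde I^2)^2=0$, and so $\tilde I=0$. Thus $\ip^\flat$ is semiprime.

From now on $\ip=\ip^\flat$. We use the notation of Section \ref{sec:gap}, with $L$ and $J$ as in Lemma
\ref{lem:first}. By Corollary \ref{cor:zero}, it suffices to show that $\sum_n\dim J(n)t^n$ is rational. We
may assume that $B$ is infinite dimensional, since otherwise $J$ is finite dimensional. Then $E$ has
GKdimension one. Its prime radical $\mathfrak n$ is a graded ideal. Put $\bar E=E/\mathfrak n$.

\textbf{Step 2.} Composing an element of $B$ with an element of $L$ at a free input gives zero, by
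\eqref{E1}. The same then holds for $J=L+L'$. Consequently
\begin{equation}\label{E10}\tag{E5.0.1}
\lambda(\theta\circ_s\varphi,t)=0\quad\text{if $\varphi\in J$ and $t\ne s$ is an input of $\theta$.}
\end{equation}
Let $I_1$ be the set of $\theta\in J$ such that $\lambda(\theta,s)\in\mathfrak n$ for all inputs $s$. By
\eqref{E8}, \eqref{E9} and \eqref{E10}, it is an ideal. Put $I_{m+1}=I_1I_m$. By \eqref{E8} and \eqref{E10},
$\lambda(\theta,s)\in\mathfrak n^m$ for all $\theta\in I_m$ and all $s$.

For large $m$ this gives $I_mJ=0$, because $J=L+L'$ and $L$ is spanned by relabellings of elements of $B$. In
particular $I_m^2=0$, so $I_m=0$. Since $I_{m-1}^2\subseteq I_m$, descending induction gives $I_1=0$.

For $\theta\in J(n)$, let $\theta_i\in\bar E_{n-1}$ be the image of $\lambda(\theta,i)$. We have shown that
the map $\theta\mapsto(\theta_1,\dots,\theta_n)$ is injective.

\textbf{Step 3.} The elements $\theta_i$, for $\theta\in J$, span a nonzero graded ideal $H$ of $\bar E$, by
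\eqref{E7}--\eqref{E9}. It lies in positive degrees. Choose a maximal family $v_1,\dots,v_q$ of nonzero
homogeneous central elements of $\bar E$ that lie in $H$ and satisfy $v_iv_j=0$ for $i\ne j$. The family is
finite because the centre is reduced and noetherian. It is nonempty by Rowen's theorem.

After replacing the $v_i$ by powers, we may assume that they have the same degree $d$. The family remains
maximal. Put $v=\sum_iv_i$. We claim that multiplication by $v$ is injective on $H$. If not, its kernel is a
nonzero graded ideal, and so contains a nonzero homogeneous central element $v'$. Then
$v'v_i^2=v'vv_i=0$, so $v'v_i=0$ for all $i$. This contradicts maximality.

\textbf{Step 4.} For $i,j\ge0$, put
\[
H_{i,j}=\{\theta_{i+1}\mid\theta\in J(i+j+1),\ \theta_1=\dots=\theta_i=0\}\subseteq H_{i+j}.
\]
By Step 2, $\dim J(n)=\sum_{i+j=n-1}\dim H_{i,j}$.

Choose $\varphi\in J[\{z\}\sqcup[d]]$ such that $\lambda(\varphi,z)$ maps to $v$, and let $\theta\in J$. By
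\eqref{E10}, the components of $\varphi\circ_z\theta$ at the $d$ new inputs are zero. By \eqref{E8}, its
component at the $i$-th old input is $v\theta_i$, up to a power of $\eps$ that does not depend on $\theta$ in a
given arity. Placing the new inputs first or last, we obtain
\[
\dim H_{i,j}\le\dim H_{i+d,j},\qquad\dim H_{i,j}\le\dim H_{i,j+d}.
\]
These dimensions are bounded by Proposition \ref{pro:bounded}.

Fix residues $i_0,j_0$ modulo $d$ and an integer $c\ge1$. The set of $(a,b)\in\mathbb N^2$ with
$\dim H_{i_0+ad,\,j_0+bd}\ge c$ is the set of exponents of a monomial ideal in two variables. So it has a
rational generating function. Summing over the finitely many $i_0,j_0,c$ for which this set is nonempty
finishes the proof.
\end{proof}

\section{Nilpotent extensions}\label{sec:opt}

Note that if two operations with distinguished inputs are composed at the distinguished input of the first,
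and one of them is reducible, then so is the composite. Also, a tree monomial that is not reducible is a
\emph{chain}: it has only one tip, and this tip carries the distinguished input.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a)$\Rightarrow$(b). Let $\iq$ be a finitely generated nilpotent extension of $\ip$ with kernel $I$, and
suppose that the $c$-fold power of $I$ is zero. Cut a long chain in $\iq$ into $c$ long chains. Since $\ip$ is
branching, each of them is the sum of a reducible operation and an element of $I$. So their composite is
reducible. Thus $\iq$ is branching, and Theorem \ref{thm:rat} applies.

(b)$\Rightarrow$(c). A rational series with polynomially bounded nonnegative integer coefficients has
eventually quasi-polynomial coefficients. So the GKdimension is an integer.

(c)$\Rightarrow$(a). Suppose that $\ip$ is not branching. Let $V(j)$ be the quotient of
$\ip[\{z\}\sqcup[j]]$ by the reducible operations. Then $V(j)\ne0$ for infinitely many $j$. A chain that is not
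reducible remains so when its root is removed. Hence every interval of $r$ consecutive positive integers
contains a $j$ with $V(j)\ne0$.

Choose $d\geq1$ with $\dim\ip(n)\le n^d$ for all $n\ge2$, and choose an integer $a>d+2$. Freely adjoin to $\ip$
an operation $u$ of arity $a+1$ and an operation $m$ of arity $a$, with no symmetries. The resulting operad is a
direct sum over trees whose vertices are decorated by $u$, by $m$, or by some $\ip(n)$ with $n\ge2$, with no two
vertices of the last kind adjacent. Consider the four shapes
\[
\theta,\qquad u\circ_1\theta,\qquad\theta\circ_zm,\qquad u\circ_1(\theta\circ_zm),
\]
where $\theta\in\ip$ may be the identity. If a composite has one of these shapes, then so do both factors. So
the remaining summands form an ideal, and we factor it out. We also factor out the ideal spanned by the elements
of the fourth shape in which $\theta$ is reducible with respect to $z$.

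The result is a finitely generated nilpotent extension of $\ip$ of polynomial growth. Let $W$ be its part of the
fourth shape. The other three parts contribute $O(N^{a+d+1})$ to $\gamma(N)$, and $a+d+1<2a-1$. On the other hand,
\[
s_n:=\dim W(n)=\frac{n!}{(n-2a)!}\,\dim V(n-2a).
\]
Every composite of an element of $W$ with an operation of arity at least $2$ is zero. So any set of components of
$W$ spans an ideal.

For large $N$, at least $N/2r$ of the integers $n\in[N,2N]$ have $s_n\ne0$, and these satisfy
$N^{2a-1}\le s_n\le N^{2a+d+1}$. By the pigeonhole principle, there are $\alpha\ge2a-1$ and $c>0$ with the
following property. For infinitely many $N$, at least $cN$ of the integers $n\in[N,2N]$ satisfy
\begin{equation}\label{E11}\tag{E6.0.1}
N^\alpha\le s_n\le N^{\alpha+1/4}.
\end{equation}
Choose $\delta\in(0,1)$ such that $[\alpha+\delta,\alpha+\delta+\frac14]$ contains no integer. Choose large
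$N_1,N_2,\dots$ among these $N$, with $N_{i+1}>2N_i$. For each $i$, keep $\lceil N_i^\delta\rceil$ components $W(n)$
with $n\in[N_i,2N_i]$ satisfying \eqref{E11} for $N=N_i$. Factor out all the other components of $W$.

The quotient is a finitely generated nilpotent extension of $\ip$ whose GKdimension lies in
$[\alpha+\delta,\alpha+\delta+\frac14]$. So (c) fails.
\end{proof}

\begin{thebibliography}{QXZZ}

\bibitem[BYZ]{BYZ}
Y.-H. Bao, Y. Ye and J.J. Zhang,
Truncation of unitary operads,
Adv. Math. \textbf{372} (2020), 107290. Numbering as in arXiv:1805.11280.

\bibitem[BV]{BV}
J.M. Boardman and R.M. Vogt,
\emph{Homotopy Invariant Algebraic Structures on Topological Spaces},
Lecture Notes in Math. \textbf{347}, Springer, 1973.

\bibitem[KP]{KP}
A. Khoroshkin and D. Piontkovski,
On generating series of finitely presented operads,
J. Algebra \textbf{426} (2015), 377--429.

\bibitem[KL]{KL}
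G.R. Krause and T.H. Lenagan,
\emph{Growth of Algebras and Gelfand-Kirillov Dimension},
revised edition, Grad. Stud. Math. \textbf{22}, Amer. Math. Soc., 2000.

\bibitem[LQX]{LQX}
Y. Li, Z. Qi, Y. Xu, J.J. Zhang, Z. Zhang and X. Zhao,
Symmetric operads of GK-dimension one,
preprint (2026), arXiv:2604.11469.

\bibitem[LV]{LV}
J.-L. Loday and B. Vallette,
\emph{Algebraic Operads},
Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem[Ma]{Ma}
J.P. May,
\emph{The Geometry of Iterated Loop Spaces},
Lecture Notes in Math. \textbf{271}, Springer, 1972.

\bibitem[McR]{McR}
J.C. McConnell and J.C. Robson,
\emph{Noncommutative Noetherian Rings},
Wiley, 1987.

\bibitem[MV1]{MV1}
S. Mishchenko and A. Valenti,
Varieties with at most quadratic growth,
Israel J. Math. \textbf{178} (2010).

\bibitem[MV2]{MV2}
S. Mishchenko and A. Valenti,
Varieties with at most cubic growth,
J. Algebra \textbf{518} (2019).

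\bibitem[QXZZ]{QXZZ}
Z. Qi, Y. Xu, J.J. Zhang and X. Zhao,
Growth of nonsymmetric operads,
arXiv:2010.12172. Theorem 0.7 and Question 0.8 are numbered 1.7 and 1.8 in the published version.

\bibitem[SS]{SS}
S.V. Sam and A. Snowden,
Gr\"obner methods for representations of combinatorial categories,
J. Amer. Math. Soc. \textbf{30} (2017), 159--203.

\bibitem[SSW]{SSW}
L.W. Small, J.T. Stafford and R.B. Warfield, Jr.,
Affine algebras of Gelfand-Kirillov dimension one are PI,
Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\end{thebibliography}
\end{document}
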